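\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ba}{\mathcal{B}_{\alpha}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\In}{\mathrm{In}}

\begin{document}

\title{A short proof of Landau's density conditions\\ for the Hankel transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Abreu and Bandeira [\emph{Landau's
necessary density conditions for the Hankel transform}, J. Funct. Anal. 262
(2012)] on sampling and interpolation of functions with Hankel spectrum in a
measurable set $S$. The proof tests the Bessel functions against exponentials
and needs no estimate of the Bessel reproducing kernel. It also extends the
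interpolation theorem to unbounded $S$.
\end{abstract}

\section{Introduction}

A system of exponentials $\{e^{i\lambda s}\}_{\lambda\in\Lambda}$ can be a
frame for $L^{2}(S)$ only if its frequencies are dense enough, and a Riesz
sequence only if they are sparse enough. For bounded $S\subset\R$ and separated
$\Lambda$, Landau \cite{Landau} proved that the density has to be at least
$m(S)/2\pi$ in the first case and at most $m(S)/2\pi$ in the second, where $m$
is Lebesgue measure. Abreu and Bandeira \cite{AB} found the corresponding
conditions for the systems
$\{(\lambda s)^{1/2}J_{\alpha}(\lambda s)\}_{\lambda\in\Lambda}$, with
$J_\alpha$ the Bessel function of the first kind. The purpose of this paper is
to give a simpler proof of their results.

We fix $\alpha>-1/2$ and a measurable set $S\subset(0,\infty)$. The Hankel
transform is
\[
H_{\alpha}f(s)=\int_{0}^{\infty}f(t)(st)^{1/2}J_{\alpha}(st)\,dt,
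\]
and $\Ba(S)$ consists of those $f\in L^{2}(0,\infty)$ for which $H_{\alpha}f$
vanishes almost everywhere outside $S$. A countable set
$\Lambda\subset(0,\infty)$ is called a \emph{set of sampling} for $\Ba(S)$
when, for some $A>0$,
\begin{equation}
A\|f\|^{2}\leq\sum_{\lambda\in\Lambda}|f(\lambda)|^{2},\qquad f\in\Ba(S).
\label{sampling}
\end{equation}
It is called a \emph{set of interpolation} when every element of
$\ell^{2}(\Lambda)$ is the restriction to $\Lambda$ of some $f\in\Ba(S)$. (We
will only evaluate functions whose transform is integrable, and we always take
the continuous representative.) Finally, $\Lambda$ is \emph{separated}, with
constant $d>0$, when $|\lambda-\mu|\geq d$ for all distinct
$\lambda,\mu\in\Lambda$.

\begin{definition}
Write $n(I)=\#(\Lambda\cap I)$. The \emph{lower} and \emph{upper densities} of
$\Lambda$ are
\[
D^{-}(\Lambda)=\liminf_{r\to\infty}\,\inf_{a\geq0}\frac{n([a,a+r])}{r},
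\qquad
D^{+}(\Lambda)=\limsup_{r\to\infty}\,\sup_{a\geq0}\frac{n([a,a+r])}{r}.
\]
\end{definition}

We will prove the following two theorems.

\begin{theorem}\label{T1}
Let $\alpha>-1/2$ and let $S\subset(0,\infty)$ be measurable. Every separated
set of sampling $\Lambda$ for $\Ba(S)$ satisfies
\[
D^{-}(\Lambda)\geq\frac{1}{\pi}m(S).
\]
\end{theorem}

\begin{theorem}\label{T2}
Let $\alpha>-1/2$ and let $S\subset(0,\infty)$ be measurable. Every set of
interpolation $\Lambda$ for $\Ba(S)$ satisfies
\[
D^{+}(\Lambda)\leq\frac{1}{\pi}m(S).
\]
\end{theorem}

These are Theorems 1 and 2 of \cite{AB}, except that the second is stated there
for bounded $S$. When $S$ is a finite union of intervals we also recover the
logarithmic error terms of \cite[Theorems 3 and 4]{AB}, uniformly in $a$.

The earlier proofs known to us go through the reproducing kernel of $\Ba(S)$,
which is not translation invariant. In \cite{AB} the kernel is used to estimate
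the trace and the Hilbert--Schmidt norm of a concentration operator, and the
Hankel convolution then links the eigenvalues to $\Lambda$. A recent extension
to another transform \cite{GP} also uses concentration operators. The general
density theorems of F\"uhr, Gr\"ochenig, Haimi, Klotz and Romero \cite{FGHKR}
and of Mitkovski and Ramirez \cite{MR} dispense with the eigenvalues, but take
the localization of the kernel as a hypothesis. Accordingly, the derivation of
the Hankel case indicated in \cite[Section 6.4]{MR} relies on
\cite[Lemma 3]{AB}, the hardest estimate of that paper.

We avoid the kernel by testing the Bessel functions against the
\emph{exponentials} $e^{its}$, with $a\leq|t|\leq a+r$. These all have the same
norm in $L^{2}(S)$, so there is no trace to estimate. Their inner products with
a Bessel function are, up to a small remainder, a combination of two translates
of the Fourier transform of $\chi_{S}$. Localization therefore comes down to
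counting the points of $\Lambda$ in four intervals, and this works directly for
measurable $S$. We need no convolution, no mean value or upper sampling
inequality, and no earlier density theorem. Apart from basic Hilbert space
theory, the inputs are Plancherel's theorem for the Fourier and Hankel
transforms and the first term of the asymptotic expansion of $J_{\alpha}$.

Several ideas are borrowed. Integrating over the continuous family of
exponentials is the method by which Nitzan and Olevskii \cite{NO} simplified
Landau's theorems and extended the interpolation theorem to unbounded spectra;
it has precursors in \cite{KL,IK}. Comparison with an arbitrary second
continuous frame, with error terms like those of Section 3, is developed in
\cite[Section 3]{MR}. The subspace in Lemma \ref{Lsamp} is that of Ramanathan
and Steger \cite{RS} (see also \cite{GR}). The argument for Proposition
\ref{Psep} is Landau's, and the count in Section 3 is a discrete form of his
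boundary estimate \cite{Landau}. Our contribution is the use of the
exponentials as the comparison family for the Bessel system, and the resulting
proof.

Section 2 records what we need about Bessel functions and exponentials. Section
3 contains the one estimate on which both theorems rest. In Section 4 sampling
and interpolation are expressed through projections of finite rank, and Section
5 puts the pieces together.

\section{Bessel functions and exponentials}

We use two classical facts. First, $H_{\alpha}$ extends from $L^{1}\cap L^{2}$
to a unitary operator on $L^{2}(0,\infty)$ which is its own inverse
\cite[Chapter VIII]{Titchmarsh}. Second, the function
$\varphi(x)=x^{1/2}J_{\alpha}(x)$ satisfies
\begin{equation}
\varphi(x)=\sqrt{\frac{2}{\pi}}\cos(x-\theta)+\rho(x),\qquad
|\rho(x)|\leq\frac{K}{1+x}\quad(x\geq0),
\label{asymp}
\end{equation}
where $\theta=(2\alpha+1)\pi/4$ and $K$ depends only on $\alpha$. For large $x$
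this is \cite[\S7.21]{Watson}, and for the remaining $x$ it holds because
$\varphi$ is continuous on $[0,\infty)$ when $\alpha>-1/2$. In particular,
$\varphi$ is bounded and uniformly continuous.

Until further notice we assume $m(S)<\infty$ and work in $L^{2}(S)$. For
$\lambda>0$ and $t\in\R$, consider its elements
\[
k_{\lambda}(s)=\varphi(\lambda s),\qquad
\rho_{\lambda}(s)=\rho(\lambda s),\qquad
e_{t}(s)=\frac{e^{its}}{\sqrt{2\pi}}.
\]
The map $F\mapsto f=H_{\alpha}F$ is an isometry of $L^{2}(S)$ onto $\Ba(S)$,
and
\begin{equation}
f(\lambda)=\ip{F}{k_{\lambda}}.
\label{evaluation}
\end{equation}
Formula (\ref{asymp}) becomes
\begin{equation}
k_{\lambda}=e^{-i\theta}e_{\lambda}+e^{i\theta}e_{-\lambda}+\rho_{\lambda}.
\label{split}
\end{equation}
Plancherel's theorem for the Fourier transform says that
\begin{equation}
\int_{\R}|\ip{e_{t}}{F}|^{2}\,dt=\|F\|^{2},\qquad F\in L^{2}(S).
\label{plancherel}
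\end{equation}
Let $P$ be an orthogonal projection of finite rank in $L^{2}(S)$. Summing
(\ref{plancherel}) over an orthonormal basis of its range, we get
\begin{equation}
\int_{\R}\|Pe_{t}\|^{2}\,dt=\operatorname{rank}P.
\label{rank}
\end{equation}

Finally, $|\ip{e_{t}}{e_{u}}|^{2}=g(t-u)$, where
\[
g(x)=\left|\frac{1}{2\pi}\int_{S}e^{ixs}\,ds\right|^{2}.
\]
The function $g$ is even, and $\int_{\R}g=\|e_{0}\|^{2}=m(S)/2\pi$ by
(\ref{plancherel}). Hence, by dominated convergence,
\begin{equation}
\Omega_{S}(r):=\int_{\R}g(x)\bigl(1+\min\{|x|,r\}\bigr)\,dx=o(r),
\qquad r\to\infty.
\label{omega}
\end{equation}

\section{The localization estimate}

Let $\Lambda$ be separated with constant $d$, and put
\[
I=[a,a+r],\qquad E=I\cup(-I),\qquad a\geq0,\quad r\geq2.
\]
The critical density comes from the identity
\begin{equation}
\int_{E}\|e_{t}\|^{2}\,dt=2r\,\frac{m(S)}{2\pi}=\frac{1}{\pi}r\,m(S).
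\label{mass}
\end{equation}
By (\ref{split}), the function $t\mapsto\ip{e_{t}}{k_{\lambda}}$ should be
concentrated near $\pm\lambda$. The energy that falls on the wrong side of the
boundary of $E$, for the points outside and inside $I$ respectively, is
\[
\Out=\sum_{\lambda\in\Lambda\setminus I}\int_{E}
|\ip{e_{t}}{k_{\lambda}}|^{2}\,dt,\qquad
\In=\sum_{\lambda\in\Lambda\cap I}\int_{\R\setminus E}
|\ip{e_{t}}{k_{\lambda}}|^{2}\,dt.
\]

\begin{proposition}\label{Ploc}
There is a constant $C$, depending only on $\alpha$ and $d$, such that
\[
\Out\leq C\left(\Omega_{S}(r)+\int_{S}\frac{ds}{s}\right),\qquad
\In\leq C\bigl(\Omega_{S}(r)+\log r\bigr).
\]
\end{proposition}

\begin{proof}
A point $\lambda>0$ lies in $I$ exactly when it lies in $E$. Let $E_{\lambda}$
be whichever of $E$ and $\R\setminus E$ does not contain $\lambda$. By
(\ref{split}),
\[
|\ip{e_{t}}{k_{\lambda}}|^{2}\leq
3g(t-\lambda)+3g(t+\lambda)+3|\ip{e_{t}}{\rho_{\lambda}}|^{2}.
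\]
Since $g$ is even and $E_{\lambda}=-E_{\lambda}$, integration and
(\ref{plancherel}) give
\begin{equation}
\int_{E_{\lambda}}|\ip{e_{t}}{k_{\lambda}}|^{2}\,dt\leq
6\int_{E_{\lambda}}g(t-\lambda)\,dt+3\|\rho_{\lambda}\|^{2}.
\label{onepoint}
\end{equation}
We sum the two terms on the right separately.

\medskip
\noindent\textbf{Step 1.} Substituting $t=\lambda+x$, we have
\[
\sum_{\lambda\in\Lambda}\int_{E_{\lambda}}g(t-\lambda)\,dt
=\int_{\R}g(x)N(x)\,dx,
\]
where $N(x)$ is the number of $\lambda\in\Lambda$ such that exactly one of
$\lambda$ and $\lambda+x$ belongs to $E$. Such a $\lambda$ lies in
$E\cup(E-x)$, a union of four intervals of length $r$. It also lies between
$p-x$ and $p$ for some $p\in\{\pm a,\pm(a+r)\}$, hence in a union of four
intervals of length $|x|$. An interval of length $\ell$ contains at most
$1+\ell/d$ points of $\Lambda$, so $N(x)\leq4(1+\min\{|x|,r\}/d)$ and
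\[
\int_{\R}g(x)N(x)\,dx\leq4(1+1/d)\,\Omega_{S}(r).
\]

\noindent\textbf{Step 2.} If the points of a subset of $\Lambda$ are listed as
$\lambda_{0}<\lambda_{1}<\cdots$, then $\lambda_{j}\geq jd$, and (\ref{asymp})
gives $\|\rho_{\lambda_{j}}\|^{2}\leq K^{2}\int_{S}(1+jds)^{-2}\,ds$. For
$\Lambda\setminus I$ we sum in $j$ first, comparing the sum with an integral:
\[
\sum_{\lambda\in\Lambda\setminus I}\|\rho_{\lambda}\|^{2}
\leq K^{2}\left(m(S)+\frac{1}{d}\int_{S}\frac{ds}{s}\right).
\]
For $\Lambda\cap I$ we have $j\leq r/d$, and we integrate in $s$ first:
\[
\sum_{\lambda\in\Lambda\cap I}\|\rho_{\lambda}\|^{2}
\leq K^{2}\Biggl(m(S)+\sum_{1\leq j\leq r/d}\frac{1}{jd}\Biggr).
\]
Since $m(S)\leq2\pi\Omega_{S}(r)$, summing (\ref{onepoint}) over
$\Lambda\setminus I$ and over $\Lambda\cap I$ yields the two estimates.
\end{proof}

\section{Sampling, interpolation and projections of finite rank}

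By (\ref{evaluation}), sampling and interpolation are statements about the map
\[
TF=\bigl(\ip{F}{k_{\lambda}}\bigr)_{\lambda\in\Lambda},\qquad F\in L^{2}(S).
\]
Separation is not assumed in Theorem \ref{T2}, so we begin by deriving it.

\begin{proposition}\label{Psep}
Let $\Lambda$ be a set of interpolation for $\Ba(S)$. There is a constant $M$
such that each $c\in\ell^{2}(\Lambda)$ equals $TG$ for some $G\in L^{2}(S)$
with $\|G\|\leq M\|c\|$. Moreover, $\Lambda$ is separated.
\end{proposition}

\begin{proof}
Projecting any solution of $TG=c$ onto the closed span of
$\{k_{\lambda}\}_{\lambda\in\Lambda}$ gives the unique solution in that span.
The resulting linear map $c\mapsto G$ has a closed graph, so it is bounded.

Let $\lambda\neq\mu$ be points of $\Lambda$, and take $c$ equal to $1$ at
$\lambda$ and to $0$ elsewhere. If $\omega$ denotes the modulus of continuity
of $\varphi$, then
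\[
1=|\ip{G}{k_{\lambda}-k_{\mu}}|^{2}\leq
M^{2}\int_{S}\omega(|\lambda-\mu|s)^{2}\,ds.
\]
As $\omega$ is bounded and $\omega(0+)=0$, the integral tends to $0$ with
$|\lambda-\mu|$, by dominated convergence. Thus $|\lambda-\mu|$ is bounded away
from zero.
\end{proof}

\begin{lemma}\label{Lsamp}
Let $\Lambda$ be separated and satisfy \textup{(\ref{sampling})}. There is an
orthogonal projection $P$ of rank at most $n(I)$ such that
\[
\|F-PF\|^{2}\leq\frac{1}{A}\sum_{\lambda\in\Lambda\setminus I}
|\ip{F}{k_{\lambda}}|^{2},\qquad F\in L^{2}(S).
\]
\end{lemma}

\begin{proof}
We need only consider those $F$ with $TF\in\ell^{2}(\Lambda)$, since otherwise
the right side is infinite. By (\ref{sampling}), the rule $L(TF)=F$ defines a
linear map of norm at most $A^{-1/2}$ on a subspace of $\ell^{2}(\Lambda)$.
Extend $L$ by continuity to the closure of this subspace, and by zero on its
orthogonal complement. Let $P$ project onto the image under $L$ of the
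sequences supported in $\Lambda\cap I$. Then $\operatorname{rank}P\leq n(I)$
and
\[
\|F-PF\|\leq\|F-L(\chi_{I}TF)\|=\|L((1-\chi_{I})TF)\|
\leq A^{-1/2}\|(1-\chi_{I})TF\|.\qedhere
\]
\end{proof}

\begin{lemma}\label{Lint}
Let $\Lambda$ be a set of interpolation for $\Ba(S)$, with $M$ as in
Proposition \ref{Psep}. There is an orthogonal projection $P$ of rank $n(I)$
such that
\[
\|PF\|^{2}\leq M^{2}\sum_{\lambda\in\Lambda\cap I}
|\ip{F}{k_{\lambda}}|^{2},\qquad F\in L^{2}(S).
\]
\end{lemma}

\begin{proof}
Let $P$ project onto the span of $\{k_{\lambda}\}_{\lambda\in\Lambda\cap I}$.
These vectors are linearly independent, because the numbers
$\ip{G}{k_\lambda}$, $\lambda\in\Lambda\cap I$, can be prescribed freely. Given
$F$, choose $G$ with $TG=\chi_{I}TF$ and $\|G\|\leq M\|\chi_{I}TF\|$. Then
$F-G$ is orthogonal to the range of $P$, so $\|PF\|=\|PG\|\leq\|G\|$.
\end{proof}

\section{Proof of the main results}

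We now take $F=e_{t}$ in the two lemmas and integrate in $t$. In the next two
statements $C$ is the constant of Proposition \ref{Ploc}, and $I=[a,a+r]$ with
arbitrary $a\geq0$ and $r\geq2$.

\begin{theorem}[Sampling]\label{T3}
If $m(S)<\infty$ and $\Lambda$ is separated and satisfies
\textup{(\ref{sampling})}, then
\[
n(I)\geq\frac{1}{\pi}r\,m(S)-\frac{C}{A}
\left(\Omega_{S}(r)+\int_{S}\frac{ds}{s}\right).
\]
\end{theorem}

\begin{proof}
Take $P$ from Lemma \ref{Lsamp}. By (\ref{mass}) and (\ref{rank}),
\[
\frac{1}{\pi}r\,m(S)=\int_{E}\|Pe_{t}\|^{2}\,dt
+\int_{E}\|e_{t}-Pe_{t}\|^{2}\,dt\leq n(I)+\frac{1}{A}\,\Out.
\]
Now apply Proposition \ref{Ploc}.
\end{proof}

\begin{theorem}[Interpolation]\label{T4}
If $m(S)<\infty$ and $\Lambda$ is a set of interpolation for $\Ba(S)$, then
\[
n(I)\leq\frac{1}{\pi}r\,m(S)+CM^{2}\bigl(\Omega_{S}(r)+\log r\bigr).
\]
\end{theorem}

\begin{proof}
Take $P$ from Lemma \ref{Lint}. By (\ref{rank}) and (\ref{mass}),
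\[
n(I)=\int_{E}\|Pe_{t}\|^{2}\,dt+\int_{\R\setminus E}\|Pe_{t}\|^{2}\,dt
\leq\frac{1}{\pi}r\,m(S)+M^{2}\,\In.
\]
Proposition \ref{Ploc} applies, since $\Lambda$ is separated by Proposition
\ref{Psep}.
\end{proof}

From here on $S$ is an arbitrary measurable subset of $(0,\infty)$.

\begin{proof}[Proof of Theorem \ref{T1}]
For $b>1$ let $S'=S\cap[1/b,b]$. Inequality (\ref{sampling}) holds on the
subspace $\Ba(S')$, and both $m(S')$ and $\int_{S'}ds/s$ are finite. By
(\ref{omega}), the error term in Theorem \ref{T3} for $S'$ is $o(r)$, and it
does not depend on $a$. Hence $D^{-}(\Lambda)\geq m(S')/\pi$. Let
$b\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $m(S)=\infty$ there is nothing to prove. Otherwise, by (\ref{omega}), the
error term in Theorem \ref{T4} is $o(r)$, and it does not depend on $a$.
\end{proof}

We close with the logarithmic error terms. Let $S$ be a union of $q$ bounded
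intervals. Then $2\pi g(x)^{1/2}\leq\min\{m(S),2q/|x|\}$, so
$\Omega_{S}(r)=\mathcal{O}(\log r)$. The set $S'=S\cap[1/r,\infty)$ is a union
of at most $q$ intervals, so the same bound holds for $\Omega_{S'}(r)$. It also
satisfies $r\,m(S')\geq r\,m(S)-1$ and $\int_{S'}ds/s\leq\log r+m(S)$. Applying
Theorem \ref{T3} to $S'$ and Theorem \ref{T4} to $S$, we obtain
\[
n(I)\geq\frac{1}{\pi}r\,m(S)-C'\log r
\qquad\text{and}\qquad
n(I)\leq\frac{1}{\pi}r\,m(S)+C'\log r
\]
for separated sets of sampling and for sets of interpolation, respectively,
with $C'$ independent of $a\geq0$ and $r\geq2$.

\begin{thebibliography}{99}

\bibitem{AB} L. D. Abreu and A. S. Bandeira. Landau's necessary density
conditions for the Hankel transform. \emph{J. Funct. Anal.}, 262:1845--1866,
2012. arXiv:1111.6963.

\bibitem{FGHKR} H. F\"uhr, K. Gr\"ochenig, A. Haimi, A. Klotz, and J. L.
Romero. Density of sampling and interpolation in reproducing kernel Hilbert
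spaces. \emph{J. London Math. Soc.}, 96:663--686, 2017.

\bibitem{GP} R. Ghosh and A. Poria. Sampling and density theorems for the
fractional Opdam--Cherednik transform. arXiv:2609.03418, 2026.

\bibitem{GR} K. Gr\"ochenig and H. Razafinjatovo. On Landau's necessary density
conditions for sampling and interpolation of band-limited functions.
\emph{J. London Math. Soc.}, 54:557--565, 1996.

\bibitem{IK} A. Iosevich and M. N. Kolountzakis. A Weyl type formula for
Fourier spectra and frames. \emph{Proc. Amer. Math. Soc.}, 134:3267--3274,
2006.

\bibitem{KL} M. N. Kolountzakis and J. C. Lagarias. Structure of tilings of the
line by a function. \emph{Duke Math. J.}, 82:653--678, 1996.

\bibitem{Landau} H. J. Landau. Necessary density conditions for sampling and
interpolation of certain entire functions. \emph{Acta Math.}, 117:37--52, 1967.

\bibitem{MR} M. Mitkovski and A. Ramirez. Density results for continuous
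frames. arXiv:1702.05285, 2017.

\bibitem{NO} S. Nitzan and A. Olevskii. Revisiting Landau's density theorems
for Paley--Wiener spaces. \emph{C. R. Math. Acad. Sci. Paris}, 350:509--512,
2012.

\bibitem{RS} J. Ramanathan and T. Steger. Incompleteness of sparse coherent
states. \emph{Appl. Comput. Harmon. Anal.}, 2:148--153, 1995.

\bibitem{Titchmarsh} E. C. Titchmarsh. \emph{Introduction to the Theory of
Fourier Integrals}. Oxford University Press, second edition, 1948.

\bibitem{Watson} G. N. Watson. \emph{A Treatise on the Theory of Bessel
Functions}. Cambridge University Press, second edition, 1944.

\end{thebibliography}

\end{document}
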